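\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\acc}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\qinit}{q_{\mathsf{init}}}
\newcommand{\Qrej}{Q_{\mathrm{reject}}}
\newcommand{\VS}{V^{\mathrm{safe}}}
\newcommand{\VL}{V^{\mathrm{live}}}
\newcommand{\Buchi}{\textit{B\"uchi}}

\begin{document}

\title{A Short Soundness Proof for\\ Limit-Deterministic B\"uchi Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the soundness theorem of Henzinger, Mallik, Sadeghi, and \v{Z}ikeli\'c for limit-deterministic B\"uchi supermartingales (LDBSMs), which certify lower bounds on the probability of $\omega$-regular specifications. Earlier arguments prove a quantitative safety statement and an almost-sure liveness statement, and then combine them. We bound the failure probability directly, by an induction whose step is one line. Apart from this induction, the proof needs the Markov property and Hoeffding's lemma, whose short proof we include. It uses no stopping times, martingale theorems, fixed-point theorems, or auxiliary systems. It gives the same probability bound as the original theorem, and shows that one of the certificate conditions can be omitted.

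\keywords{Supermartingales \and Probabilistic verification \and B\"uchi acceptance}
\end{abstract}

\section{Introduction}\label{sec:intro}

Infinite-state stochastic systems are often verified by exhibiting a \emph{supermartingale certificate}: a few real-valued functions that satisfy one-step inequalities. A solver can check the inequalities, and a soundness theorem turns them into a guarantee about infinite executions. Everyone who relies on the certificate also relies on that theorem, so its proof should be easy to inspect.

Henzinger et al.~\cite{HMSZ25} introduced such certificates for quantitative $\omega$-regular specifications. Their \emph{limit-deterministic B\"uchi supermartingale (LDBSM)} has a safety component and a liveness component, both defined on the product of the system with an automaton. Their main theorem states that an LDBSM guarantees the specification with probability at least $1-\exp(8\eta^S\epsilon^S/(M^S)^2)$, where $\eta^S,\epsilon^S,M^S$ are constants of the safety component.

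The proof in~\cite{HMSZ25} invokes a theorem of Wang et al.~\cite{Wang21} to bound the probability of leaving a safe region. It then builds a second product system, in which the complement of that region is absorbing, and applies to it a recurrence theorem of Chakarov et al.~\cite{CVS16}. Finally, it transfers the conclusion back and takes a union bound. Concurrent and later approaches to quantitative $\omega$-regular verification~\cite{AGR25,KU26,AGIR26} also separate a safety bound from an almost-sure statement.

In this work, we show that the separation can be avoided. We rescale the two components to functions $h$ and $r$, and let $g$ be the probability of never seeing an accepting state. Induction on $k$ gives
\[
  k\,g\;\le\;k\,h+r ,
\]
so $g\le h$. Since $h$ does not increase in expectation, it also bounds the probability of seeing no accepting state after any given time. This is the required B\"uchi bound.

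Our contributions are the following:
\begin{enumerate}
\item \textbf{A direct proof.} We prove the soundness theorem of~\cite{HMSZ25} for general Borel systems, with its original constant, and without invoking any earlier proof rule.
\item \textbf{A weaker hypothesis.} The proof never uses the bound on the expected increase of the liveness component at accepting states. Kura and Unno~\cite{KU26} made the corresponding observation for almost-sure specifications.
\end{enumerate}

\section{Preliminaries}\label{sec:prelims}

The setting is that of~\cite{HMSZ25}. All given sets and functions, including those that make up a certificate, are Borel measurable.

\subsection{Systems and Automata}

\noindent{\bf Stochastic dynamical systems.}
A \emph{stochastic dynamical system (SDS)} $\Sys$ has states $\XX\subseteq\RR^n$, initial states $\Init\subseteq\XX$, control inputs $\mathcal U$, disturbances $\WW$ with a distribution $d$, and dynamics $f\colon\XX\times\mathcal U\times\WW\to\XX$. Under a \emph{controller} $\pi\colon\XX\to\mathcal U$, it evolves by $x_{t+1}=f(x_t,\pi(x_t),w_t)$, where the $w_t\sim d$ are independent. The law of the path from $x_0$ is $\PP^{\Sys,\pi}_{x_0}$, and $\EE_w$ denotes expectation over $w\sim d$.

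\smallskip\noindent{\bf Specifications.}
Let $P$ be a finite set of atomic propositions and $L\colon\XX\to2^P$ a labeling. An $\omega$-regular specification $\varphi$ is represented by a \emph{limit-deterministic B\"uchi automaton (LDBA)} $\Aut=(Q,\qinit,2^P,\Delta,\acc)$~\cite{CY95}. A path $(x_t)$ satisfies $\varphi$ exactly when there is a run $q_0=\qinit$, $q_{t+1}\in\Delta(q_t,L(x_t))$ that visits $\acc\subseteq Q$ infinitely often. As in~\cite{HMSZ25}, every set $\Delta(q,a)$ is nonempty. We write $\Qrej$ for the set of automaton states from which $\acc$ is unreachable. Limit-determinism will play no role.

\smallskip\noindent{\bf Product SDS.}
The product $\Sys^\times$ has state space $\XX\times Q$. For fixed $\pi$, a product controller $\pi^\times=(\pi,\pi^\Aut)$ is given by a Borel map $\pi^\Aut\colon\XX\times Q\to Q$ with $\pi^\Aut(x,q)\in\Delta(q,L(x))$. For $z=(x,q)$, $q'\in Q$, and $w\in\WW$, put
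\[
  z[q',w]=\big(f(x,\pi(x),w),\,q'\big).
\]
Under $\pi^\times$, the product is the Markov chain $z_{t+1}=z_t[\pi^\Aut(z_t),w_t]$. Its law from $z$ is $\PP^{\Sys^\times,\pi^\times}_{z}$.

\subsection{Two Facts from Probability}

\noindent{\bf The Markov property.}
Consider a time-homogeneous Markov chain $(z_t)$ on a measurable space, with law $\PP_z$ when $z_0=z$. For measurable $v\ge0$, let $Kv(z)=\EE_z[v(z_1)]$. The operator $K$ is additive, positively homogeneous, and monotone, and $K1=1$. For a measurable set $A$ of paths, the function $v(z)=\PP_z[A]$ is measurable, and the Markov property~\cite[Chapter~3]{MT09} gives
\begin{equation}\label{eq:markov}
  \PP_z\big[(z_t,z_{t+1},\dots)\in A\big]=K^tv(z).
\end{equation}
We write $\Buchi(B)$ for the event that $z_t\in B$ for infinitely many $t$.

\smallskip\noindent{\bf Hoeffding's lemma.}
We need the following case of~\cite{Hoeffding63}. The proof is the textbook one~\cite[Lemma~2.2]{BLM13}.

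\begin{lemma}\label{lem:hoeffding}
Let $\epsilon,M>0$ and $\lambda=8\epsilon/M^2$. If a random variable $Y$ takes values in an interval of length $M$ and $\EE[Y]\le-\epsilon$, then $\EE[e^{\lambda Y}]\le1$.
\end{lemma}

\begin{proof}
Since $Y$ is bounded, $\psi(s)=\ln\EE[e^{sY}]$ is smooth, with $\psi(0)=0$ and $\psi'(0)=\EE[Y]$. Moreover, $\psi''(s)$ is the variance of $Y$ under the probability density $e^{sY-\psi(s)}$. This variance is at most $M^2/4$, because $Y$ is within $M/2$ of the midpoint of the interval. By Taylor's theorem, $\psi(\lambda)\le-\lambda\epsilon+\lambda^2M^2/8=0$.\qed
\end{proof}

\section{Soundness of LDBSM Certificates}\label{sec:theory}

\subsection{Intuitive Overview}

We regard the safety component as a proposed bound $h$ on the probability of failure. Where $h=1$, the bound is trivially true. Elsewhere, $h$ does not increase in expectation. This alone is not enough, since the chain might stay forever at non-accepting states with small $h$.

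The liveness component $r$ excludes such behavior. Its expected decrease by $1$ per step lets us improve the bound $g\le h+r/k$ to $g\le h+r/(k+1)$, where $g$ is the probability of never being in an accepting state. In the limit, $r$ disappears. The next lemma makes this precise, and contains all of our reasoning about infinite paths.

\begin{lemma}\label{lem:main}
Consider a Markov chain on a measurable space $Z$, a measurable set $B\subseteq Z$, and measurable functions $h\colon Z\to[0,1]$ and $r\colon Z\to[0,\infty)$. Suppose that every $z$ with $h(z)<1$ satisfies
\begin{equation}\label{eq:drift}
  Kh(z)\le h(z)\qquad\text{and}\qquad
  \big(\,z\in B\ \text{ or }\ 1+Kr(z)\le r(z)\,\big).
\end{equation}
Then $\PP_z[\Buchi(B)]\ge1-h(z)$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $g(z)=\PP_z[z_t\notin B\text{ for all }t\ge0]$. Then $g=0$ on $B$, and $g=Kg$ outside $B$ by~\eqref{eq:markov}. We show by induction that $kg\le kh+r$ on $Z$ for every integer $k\ge0$. The case $k=0$ is $r\ge0$. In the step from $k$ to $k+1$, states with $z\in B$ or $h(z)=1$ are immediate, since there $g(z)\le h(z)$. At any other state, $g\le1$, the induction hypothesis, and~\eqref{eq:drift} give, in turn,
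\[
  (k+1)\,g\;\le\;1+K(kg)\;\le\;1+k\,Kh+Kr\;\le\;kh+r\;\le\;(k+1)\,h+r .
\]
Dividing the claim by $k$ and letting $k\to\infty$ yields $g\le h$.

The inequality $Kh\le h$ holds on all of $Z$, as it is automatic where $h=1$. Hence, by~\eqref{eq:markov},
\[
  \PP_z[z_s\notin B\text{ for all }s\ge t]\;=\;K^tg(z)\;\le\;K^th(z)\;\le\;h(z).
\]
As $t\to\infty$, the events on the left increase to the complement of $\Buchi(B)$.\qed
\end{proof}

\subsection{The Certificate and the Soundness Theorem}

We now recall the certificate, keeping the labels (a)--(f) of~\cite[Definition~1]{HMSZ25}. The disjunction in that definition over letters $a$ with $x\models a$ and states $q'\in\Delta(q,a)$ is written here as a choice of $q'\in\Delta(q,L(x))$.

\begin{definition}[LDBSM certificates~\cite{HMSZ25}]\label{def:ldbsm}
Fix $\Sys$, $\pi$, and $\Aut$. Let $I\subseteq\XX\times Q$ contain all reachable product states, let $\VS,\VL\colon\XX\times Q\to\RR$, and let $\eta^S\le0$, $\beta^S\in\RR$, and $\epsilon^S,M^S,\epsilon^L,M^L>0$. Call $q'$ a \emph{safe move} at $z=(x,q)$ if $q'\in\Delta(q,L(x))$ and
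\begin{gather*}
  \forall w\in\WW.\quad z[q',w]\in I\ \text{ and }\
     \beta^S\le\VS(z)-\VS(z[q',w])\le\beta^S+M^S,\\
  \EE_w\big[\VS(z[q',w])\big]\le\VS(z)-\epsilon^S .
\end{gather*}
The triple $(\VS,\VL,I)$ is an \emph{LDBSM} if the following hold.
\begin{enumerate}[(a)]
\item $(x,\qinit)\in I$ for all $x\in\Init$.
\item $\VS(x,\qinit)\le\eta^S$ for all $x\in\Init$.
\item $\VS\ge0$ on $I\cap(\XX\times\Qrej)$.
\item $\VL\ge0$ on $I$.
\item Every $z=(x,q)\in I$ with $\VS(z)\le0$ and $q\notin\acc\cup\Qrej$ has a safe move $q'$ with $\EE_w[\VL(z[q',w])]\le\VL(z)-\epsilon^L$.
\item Every $z=(x,q)\in I$ with $\VS(z)\le0$ and $q\in\acc$ has a safe move $q'$ with $\EE_w[\VL(z[q',w])]\le\VL(z)+M^L$.
\end{enumerate}
\end{definition}

\begin{theorem}[Soundness, {\cite[Theorem~1]{HMSZ25}}]\label{thm:soundness}
Let $\Sys$ be an SDS with a controller $\pi$, let $\Aut$ be an LDBA for an $\omega$-regular specification $\varphi$, and let $p\in[0,1]$. Suppose that there is an LDBSM whose constants satisfy
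\[
  p\le1-\exp\big(8\eta^S\epsilon^S/(M^S)^2\big).
\]
Then there is a product controller $\pi^\times=(\pi,\pi^\Aut)$ such that, for all $x_0\in\Init$,
\[
  \PP^{\Sys,\pi}_{x_0}[\varphi]\;\ge\;
  \PP^{\Sys^\times,\pi^\times}_{(x_0,\qinit)}\big[\Buchi(\XX\times\acc)\big]\;\ge\;p .
\]
\end{theorem}

\begin{proof}
Put $\lambda=8\epsilon^S/(M^S)^2$ and $B=\XX\times\acc$. On $I$, define
\[
  h=\min\big\{1,\ e^{\lambda\VS}\big\},\qquad r=\VL/\epsilon^L ,
\]
and outside $I$ set $h=1$ and $r=0$. By~(d), $r\ge0$. Call $q'\in\Delta(q,L(x))$ \emph{good} at $z=(x,q)$ if $h(z)=1$, or if
\begin{equation}\label{eq:good}
  \EE_w\big[h(z[q',w])\big]\le h(z)\quad\text{and}\quad
  \big(\,z\in B\ \text{ or }\ 1+\EE_w\big[r(z[q',w])\big]\le r(z)\,\big).
\end{equation}

Every $z=(x,q)$ has a good move. If $h(z)=1$, any element of $\Delta(q,L(x))$ will do. Otherwise $z\in I$ and $\VS(z)<0$, so $q\notin\Qrej$ by~(c). Hence (e) or (f) supplies a safe move $q'$, and $z[q',w]\in I$ for all $w$. If $z\notin B$, the second part of~\eqref{eq:good} is the inequality in~(e) divided by $\epsilon^L$. For the first part, note that $Y=\VS(z[q',w])-\VS(z)$ lies in an interval of length $M^S$ and has mean at most $-\epsilon^S$. By Lemma~\ref{lem:hoeffding},
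\[
  \EE_w\big[h(z[q',w])\big]\;\le\;e^{\lambda\VS(z)}\,\EE_w\big[e^{\lambda Y}\big]
  \;\le\;e^{\lambda\VS(z)}\;=\;h(z).
\]

Order the finite set $Q$, and let $\pi^\Aut(z)$ be the first good move at $z$. This map is Borel, because $L$ is Borel and, by Tonelli's theorem, so are the expectations in~\eqref{eq:good} as functions of $z$. For the resulting chain, \eqref{eq:good} is exactly~\eqref{eq:drift}. Lemma~\ref{lem:main}, together with (a) and~(b), now gives
\[
  \PP^{\Sys^\times,\pi^\times}_{(x_0,\qinit)}[\Buchi(B)]
  \;\ge\;1-h(x_0,\qinit)\;\ge\;1-e^{\lambda\eta^S}\;\ge\;p .
\]

Finally, the first coordinate $(x_t)$ of the product chain has law $\PP^{\Sys,\pi}_{x_0}$, and the second is a run of $\Aut$ on $(L(x_t))$. On $\Buchi(B)$ this run is accepting, so $(x_t)$ satisfies $\varphi$. This proves the first inequality of the theorem.\qed
\end{proof}

\begin{example}[Random walk]
Consider the running example of~\cite{HMSZ25}. Starting in $[2,3]$, the state moves from $x$ to $x+w$ if $x\le100$, with $w$ uniform on $[-2,1]$, and stays put if $x>100$. The specification asks that $x\le0$ hold infinitely often. The automaton starts in $q_0$, moves to the accepting state $q_1$ on reading $x\le0$, and moves to $q_0$ otherwise. Take
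\begin{gather*}
  I=\big([-2,\infty)\times\{q_0\}\big)\cup\big(\RR\times\{q_1\}\big),\qquad \VS(x,q)=x-100,\\
  \VL(x,q_0)=x+3,\qquad \VL(x,q_1)=0 .
\end{gather*}
This is an LDBSM with $\eta^S=-97$, $\beta^S=-1$, $M^S=3$, $\epsilon^S=\epsilon^L=1/2$, and $M^L=103$. On $I$, the proof uses $h=\min\{1,e^{4(x-100)/9}\}$ and $r=2\VL$. The specification therefore holds with probability at least $1-e^{-388/9}$.
\end{example}

\begin{remark}[Conditions that are not needed]\label{rem:weaker}
Lemma~\ref{lem:main} places no restriction on $Kr$ inside $B$. Accordingly, the proof takes from~(f) only the existence of a safe move, and Theorem~\ref{thm:soundness} remains true if the inequality involving $M^L$ is deleted. The proof also applies unchanged to B\"uchi automata that are not limit-deterministic.
\end{remark}

\section{Related Work}\label{sec:related}

The certificate and Theorem~\ref{thm:soundness} are due to Henzinger et al.~\cite{HMSZ25}, as is the device of ordering $Q$ to select a move. We select by the integral inequalities~\eqref{eq:good}, so that we need not ask whether a condition quantified over all $w$ defines a Borel set. The safety component goes back to the repulsing supermartingales of Chatterjee et al.~\cite{CNZ17}. Exponentiating it and applying Hoeffding's lemma is the idea of Wang et al.~\cite{Wang21}, who then appeal to a fixed-point characterization of the violation probability.

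Several other frameworks cover the reasoning about infinite paths. Abate, Giacobbe, and Roy~\cite{AGR25} combine Kushner's bound for stochastic invariants with Streett supermartingales~\cite{AGR24}, whose soundness rests on the Robbins--Siegmund convergence theorem. Kura and Unno~\cite{KU26} prove almost-sure soundness, without a bound on the expected increase, by characterizing the expected number of steps to a target as a least fixed point. For quantitative specifications they refer to a combination with stochastic invariants. Abate et al.~\cite{AGIR26} obtain complete rules from a decomposition into safety and termination obligations that builds on Orey's theorem.

In view of these works, we do not claim Lemma~\ref{lem:main} as a new proof rule. Our contribution is its direct proof and the resulting derivation of Theorem~\ref{thm:soundness}. Each framework above needs both a safety theorem and an almost-sure theorem, and to yield Theorem~\ref{thm:soundness} it would still need Lemma~\ref{lem:hoeffding} and the choice of moves. We keep these last two steps and replace the rest by the two paragraphs that prove Lemma~\ref{lem:main}.

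The ideas in those paragraphs have precedents as well. The condition on $r$ is Foster's drift condition~\cite{Foster53}. The intermediate bound $g\le h$ is essentially the quantitative termination rule of Chatterjee et al.~\cite{CGMZ22}. Kura, Unno, and Tsukada~\cite{KUT26} obtain such bounds by using a ranking function to force uniqueness of a fixed point, and our induction is an elementary form of that principle. An auxiliary function that vanishes after averaging over time also appears in the reach-avoid conditions of Xue et al.~\cite{XLZF21}. Passing from one visit to infinitely many by the Markov property is classical~\cite{MT09}.

\section{Discussions}

We derived the soundness of LDBSMs from Hoeffding's lemma and the inequality $kg\le kh+r$. The argument shows where each hypothesis enters. The bounded differences and the strict expected decrease of $\VS$ serve only to establish $Kh\le h$, so a sharper bound on the exponential moment for a particular noise distribution can replace Lemma~\ref{lem:hoeffding} without affecting the rest of the proof. The liveness component serves only as an error term that tends to zero.

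Two questions remain for future work. One is whether omitting the inequality in Remark~\ref{rem:weaker} makes certificate synthesis faster in practice. The other is whether an equally short induction proves the rules that certify recurrence with infinite expected hitting times, which the drift condition on $r$ does not capture.

\end{document}
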